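\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{proposition}[theorem]{\scshape Proposition}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\scshape Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The symmetry property of off-diagonally symmetric tilings]{A short proof of the symmetry property for off-diagonally symmetric domino tilings of the Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee proved that the number of off-diagonally symmetric domino tilings of the Aztec diamond of order $2n-1$ with one boundary defect does not change when the defect is moved from position $k$ to position $2n-k$. We give a short proof that uses neither Pfaffians nor the six-vertex model. One determinant, expanded in two ways, expresses the generating polynomial of these numbers through two sequences that are visibly palindromic. A change of variable and a reduction modulo $2$ finish the proof. The same expansion yields Lee's formulas for nearly off-diagonally symmetric tilings.
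\end{abstract}

\maketitle

\section{Introduction and statement of results}

Elkies, Kuperberg, Larsen and Propp \cite{EKLP} showed in 1992 that the \textit{Aztec diamond} $AD(N)$, formed by the unit lattice squares contained in $|X|+|Y|\leq N+1$, has $2^{N(N+1)/2}$ domino tilings, and they related these tilings to alternating sign matrices. Lee \cite{Lee23} introduced the class of tilings that corresponds to Kuperberg's off-diagonally symmetric alternating sign matrices \cite{Kup02}. In \cite{Lee24} he found that, for odd $N$, the enumeration of this class has a symmetry which does not come from any symmetry of the region. The purpose of this paper is to give a short proof of that result.

Throughout, $n$ is a positive integer, $N=2n-1$, $m=n-1$ and $[N]=\{1,\dotsc,N\}$.

\subsection{Off-diagonally symmetric domino tilings with one boundary defect}

Number the rows of $AD(N)$ by $1,\dotsc,2N$, starting at the bottom. For $k\in[N]$, the $k$th \textit{cell} is the $2\times2$ square in rows $2k-1$ and $2k$ that is centered on the vertical diagonal. We call a tiling \textit{symmetric} if it is invariant under reflection in this diagonal, and \textit{off-diagonally symmetric} if, in addition, each of the $N$ cells contains exactly one whole domino.

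Delete from $AD(N)$ the leftmost and the rightmost square of row $k$, where $k\in[N]$. Let $O(N;k)$ be the set of off-diagonally symmetric tilings of the remaining region, and put $O_k=|O(N;k)|$.

\begin{theorem}[{\cite[Theorem 1.2]{Lee24}}]\label{thm.main}
For all $n\geq1$ and $1\leq k\leq 2n-1$,
\begin{equation}\label{eq.main}
  |O(2n-1;k)|=|O(2n-1;2n-k)|.
\end{equation}
\end{theorem}

Two earlier proofs are known to us. Lee starts from a Pfaffian formula and constructs a triangular matrix that reverses the vector $(O_k)$. He proves translation invariance and a recurrence for its entries, shows that it is an involution by means of a residue computation involving Schr\"oder numbers, and concludes with a rank argument. Later, Kumari \cite{Kum25} proved a finer symmetry for off-diagonally symmetric alternating sign matrices, conjectured by Behrend, Fischer and Koutschan \cite{BFK23}, of which \eqref{eq.main} is a weighted sum. Her paper is based on the six-vertex partition function of \cite{BFK23}, whose Pfaffian evaluation rests on the Yang--Baxter and reflection equations. We do not recover this finer result.

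The only outside result in our proof of Theorem~\ref{thm.main} is the Lindstr\"om--Gessel--Viennot theorem. The idea is to move the defect from the boundary to the diagonal, where the symmetry is evident.

\subsection{Nearly off-diagonally symmetric domino tilings}

A row is \textit{crossed} in a tiling if it contains a domino that straddles the vertical diagonal. In a symmetric tiling, vertical dominoes inside a cell come in pairs. Hence a cell contains exactly one domino if and only if exactly one of its two rows is crossed.

Consider the symmetric tilings of the whole diamond $AD(N)$ in which every cell other than the $k$th contains exactly one domino. Let $H_k$ count those in which both rows of the $k$th cell are crossed, and let $V_k$ count those in which neither is. Reflection in the horizontal diagonal shows that
\begin{equation}\label{eq.reflect}
  H_k=H_{2n-k}\qquad\text{and}\qquad V_k=V_{2n-k}.
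\end{equation}
The following identity links these numbers to the $O_k$.

\begin{proposition}\label{prop.gf}
Let $x$ be an indeterminate and $t=\dfrac{1+x}{1-x}$. Then
\begin{equation}\label{eq.gf}
  (1-x)\sum_{k=1}^{N}O_k\,x^{k-1}=\sum_{k=1}^{N}(H_k-xV_k)\,(xt)^{k-1}.
\end{equation}
\end{proposition}

For instance, when $N=5$ we have
\[
  (O_k)=12\,(1,3,5,3,1),\qquad (H_k)=12\,(1,3,1,3,1),\qquad (V_k)=12\,(1,5,5,5,1).
\]
Theorem~\ref{thm.main} will be deduced from \eqref{eq.reflect} and \eqref{eq.gf} alone.

The other two theorems of \cite{Lee24} come as a by-product. Among the tilings just considered, let $D^{+}(N;k)$ and $D^{-}(N;k)$ consist of those whose $k$th cell contains two dominoes and no domino, respectively. Let $D^{\pm}(N;k)$ be the union of these two sets, and let $D(N)=\bigcup_k D^{\pm}(N;k)$. The \textit{Delannoy number} $d_{p,q}$ counts the paths from $(0,0)$ to $(p,q)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$; it is zero if $p<0$ or $q<0$.

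\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{Lee24}}]\label{thm.nearly}
For $k\in[N]$,
\begin{equation}\label{eq.nearly}
  |D^{\pm}(N;k)|=2\sum_{\ell=1}^{N}(-1)^{\ell-1}d_{\ell-k,k-1}\,O_\ell,\qquad
  |D^{-}(N;k)|=2\sum_{\ell=1}^{N}(-1)^{\ell-1}d_{\ell-k-1,k-1}\,O_\ell.
\end{equation}
Moreover, if $f_1=2$, $f_2=4$ and $f_\ell=2f_{\ell-1}+f_{\ell-2}$ for $\ell>2$, then
\begin{equation}\label{eq.total}
  |D(N)|=\sum_{\ell=1}^{N}(-1)^{\ell-1}f_\ell\,O_\ell.
\end{equation}
\end{theorem}

Lee writes \eqref{eq.total} as a Pfaffian; see Remark~\ref{rem.pf}.

Several ingredients below are borrowed. The encoding of tilings by paths is standard \cite[Section 2]{LRS01}, and its form for off-diagonally symmetric tilings is due to Lee \cite[Section 2.3]{Lee23}. Lemma~\ref{lem.expand} is a determinantal version of the Pfaffian expansion by which he obtains \eqref{eq.nearly}. The horizontal reflection also appears in \cite{Lee24}, although the proof of \eqref{eq.main} given there applies it to the region with the defect. What we add is the identity \eqref{eq.gf} and the argument of Sections~\ref{sec.parity} and~\ref{sec.proof}. We prove the borrowed statements as well, apart from the Lindstr\"om--Gessel--Viennot theorem.

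The paper is arranged as follows. Section~\ref{sec.pre} sets up the lattice paths. Section~\ref{sec.sym} proves Proposition~\ref{prop.gf} and Theorem~\ref{thm.main}. Section~\ref{sec.nearly}, which is not needed for Theorem~\ref{thm.main}, proves Theorem~\ref{thm.nearly}.

\section{Preliminaries}\label{sec.pre}

\subsection{From tilings to non-intersecting lattice paths}

Color the squares as a checkerboard, with the southwestern boundary black. Write $(i,j)$ for the midpoint of the vertical unit segment with abscissa $i-j$ in row $i+j$. Label each black square by the midpoint of its left side, and each white square by the midpoint of its right side. In the left half of $AD(N)$, the black squares then have the labels $(i,j)$ with $0\leq i<j\leq N$, and the white squares have the labels $(i,j)$ with $1\leq i\leq j\leq N$. The neighbors of the black square $(i,j)$ are the white squares
\[
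  (i+1,j)\ \text{above},\qquad (i+1,j-1)\ \text{to the right},\qquad (i,j-1)\ \text{below},\qquad (i,j)\ \text{to the left},
\]
where the last two are absent if $i=0$.

Define a directed graph $\mathcal G$ as follows (see Figure~\ref{fig.graph}). Its vertices are the points $(i,j)$ with $0\leq i<j\leq N$, together with the $2N$ \textit{sinks}
\[
  v_{2k-1}=(k,k-1),\qquad v_{2k}=(k,k)\qquad(k\in[N]).
\]
From each vertex $(i,j)$ that is not a sink there are edges to $(i+1,j)$ and $(i+1,j-1)$, and also to $(i,j-1)$ if $i\geq1$. No edge enters the \textit{sources} $u_k=(0,k)$, $k\in[N]$. Note that $u_k$ labels the leftmost square of row $k$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.75,>=stealth]
  \foreach \p/\q in {0/1,0/2,0/3,1/2,1/3,2/3}{
    \fill[gray!30] (\p-\q,\p+\q-0.5) rectangle ++(1,1);}
  \foreach \s/\w in {1/1,2/2,3/3,4/3,5/2,6/1}{
    \foreach \z in {1,...,\w}{
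      \draw[gray] (-\z,\s-0.5) rectangle ++(1,1);
      \draw[gray!40] (\z-1,\s-0.5) rectangle ++(1,1);}}
  \foreach \p/\q in {0/1,0/2,0/3,1/2,1/3,2/3}{
    \fill (\p-\q,\p+\q) circle (2pt);
    \draw[->,thick,shorten >=2pt] (\p-\q,\p+\q) -- ++(1,1);
    \draw[->,thick,shorten >=2pt] (\p-\q,\p+\q) -- ++(2,0);}
  \foreach \p/\q in {1/2,1/3,2/3}{
    \draw[->,thick,shorten >=2pt] (\p-\q,\p+\q) -- ++(1,-1);}
  \foreach \z in {1,2,3}{\node[left] at (-\z,\z) {$u_{\z}$};}
  \foreach \z in {1,3,5}{\fill (1,\z) circle (2pt); \node[right] at (1,\z) {$v_{\z}$};}
  \foreach \z in {2,4,6}{\fill (0,\z) circle (2pt); \node[right] at (0,\z) {$v_{\z}$};}
\end{tikzpicture}
\caption{The graph $\mathcal G$ for $N=3$. The black squares of the left half are shaded.}
\label{fig.graph}
\end{figure}

\begin{lemma}\label{lem.paths}
Let $I\subseteq[N]$, and delete from $AD(N)$ both end squares of row $k$ for each $k\in[N]\setminus I$. The symmetric tilings of the resulting region are in bijection with the families of vertex-disjoint paths in $\mathcal G$ that start at the $u_k$, $k\in I$, and end at sinks. A path ends at $v_{2k-1}$ if and only if row $2k-1$ is crossed, and a path ends at $v_{2k}$ if and only if row $2k$ is not crossed.
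\end{lemma}

\begin{proof}
For each domino whose black square lies in the left half, draw the edge from its black label to its white label, unless the two labels coincide. A point $(i,j)$ with $1\leq i<j\leq N$ labels one black and one white square. If these form a domino, no drawn edge meets the point; otherwise one drawn edge enters it and one leaves. An edge leaves $u_k$ exactly when $k\in I$. So the drawn edges form a family of the required kind. The sink $v_{2k-1}$ labels the square just right of the diagonal in row $2k-1$, so it is reached exactly when that row is crossed. The sink $v_{2k}$ labels the square just left of the diagonal in row $2k$, so it is reached exactly when that row is not crossed.

To invert the map, lay a domino along each edge of the paths, center a horizontal domino at each unvisited point $(i,j)$ with $1\leq i\leq j\leq N$, and reflect in the vertical diagonal.
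\end{proof}

\subsection{Enumeration of the paths}

Let $P$ be the $N\times 2N$ matrix whose $(k,\ell)$-entry is the number of paths from $u_k$ to $v_\ell$, and let $P_{I,J}$ be its submatrix with rows $I$ and columns $J$. The graph $\mathcal G$ is drawn without crossings in the polygon with vertices $u_N,\dotsc,u_1,v_1,\dotsc,v_{2N}$, so vertex-disjoint paths join sources to sinks in increasing order. The Lindstr\"om--Gessel--Viennot theorem \cite{Lin73,GV85} therefore says that, for $|I|=|J|$, the minor $\det P_{I,J}$ counts the vertex-disjoint families from $\{u_k:k\in I\}$ to $\{v_\ell:\ell\in J\}$.

Following Lee, call the pairs $\{2k-1,2k\}$ \textit{doublets}. By Lemma~\ref{lem.paths}, the $k$th cell contains exactly one domino if and only if both or neither of $v_{2k-1},v_{2k}$ are ends of paths. Thus, with $E$ running over the subsets of $[2N]$ that are unions of $m$ doublets,
\begin{equation}\label{eq.minors}
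  O_k=\sum_{E}\det P_{[N]\setminus\{k\},E},\qquad
  H_k=\sum_{E\not\ni 2k-1}\det P_{[N],E\cup\{2k-1\}},\qquad
  V_k=\sum_{E\not\ni 2k}\det P_{[N],E\cup\{2k\}}.
\end{equation}

\begin{lemma}\label{lem.expand}
For every column vector $\mathbf g=(g_1,\dotsc,g_{2N})^{\intercal}$ with entries in a commutative ring,
\begin{equation}\label{eq.expand}
  \sum_{k=1}^{N}(-1)^{k-1}O_k\,(P\mathbf g)_k=\sum_{k=1}^{N}\left(H_k\,g_{2k-1}+V_k\,g_{2k}\right).
\end{equation}
\end{lemma}

\begin{proof}
We evaluate $\sum_E\det\,[\,P\mathbf g\mid P_{[N],E}\,]$ in two ways. By \eqref{eq.minors}, Laplace expansion along the first column gives the left side of \eqref{eq.expand}. On the other hand, by linearity in the first column,
\[
  \det\,[\,P\mathbf g\mid P_{[N],E}\,]=\sum_{\ell\notin E}g_\ell\,\det P_{[N],E\cup\{\ell\}}.
\]
No sign appears, because column $\ell$ is moved to its place past whole doublets. Summing over $E$ and using \eqref{eq.minors} gives the right side.
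\end{proof}

\section{The symmetry property}\label{sec.sym}

\subsection{Proof of Proposition~\ref{prop.gf}}

Define a function on the vertices of $\mathcal G$ by $g(i,j)=(-t)^{i-1}(-x)^{j}$, and put $g_\ell=g(v_\ell)$. Explicitly,
\[
  g_{2k-1}=(xt)^{k-1},\qquad g_{2k}=-x\,(xt)^{k-1}.
\]
Since $-t+t/x-1/x=1$, at every vertex with $1\leq i<j$ we have
\[
  g(i,j)=g(i+1,j)+g(i+1,j-1)+g(i,j-1).
\]
Iterating this relation shows that, for $i\geq1$, the value $g(i,j)$ is the sum, over all paths from $(i,j)$ to a sink, of the value of $g$ at the end of the path. A path from $u_k$ begins with a step to $(1,k)$ or to $(1,k-1)$. Hence
\[
  (P\mathbf g)_k=g(1,k)+g(1,k-1)=(1-x)(-x)^{k-1},
\]
and \eqref{eq.expand} becomes \eqref{eq.gf}. \qed

\subsection{A parity lemma}\label{sec.parity}

From now on we take $t$ as the variable, so that $x=(t-1)/(t+1)$. Put
\begin{equation}\label{eq.theta}
  \varphi=xt=\frac{t(t-1)}{t+1},\qquad
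  \theta=\varphi+2+\varphi^{-1}=\frac{(t^2+1)^2}{t^3-t}=t+3t^{-1}+4t^{-3}+4t^{-5}+\dotsb,
\end{equation}
where the series is the expansion at $t=\infty$. Two features of $\theta$ matter: it is an odd function of $t$, and its expansion is congruent to $t+t^{-1}$ modulo $2$.

\begin{lemma}\label{lem.parity}
Let $A$ and $B$ be polynomials of degree at most $m$ with integer coefficients. If $A(\theta)+tB(\theta)$ vanishes to order at least $m+1$ at $t=\infty$, then $A=B=0$.
\end{lemma}

\begin{proof}
Suppose not. After dividing by a power of $2$, we may assume that the reductions $\bar A,\bar B$ modulo $2$ are not both zero. The expansion of $A(\theta)+tB(\theta)$ at $t=\infty$ has integer coefficients, and modulo $2$ it equals
\[
  \bar A(t+t^{-1})+t\,\bar B(t+t^{-1}).
\]
All exponents in this Laurent polynomial are at least $-m$. By hypothesis they are all less than $-m$, so the Laurent polynomial is zero. Replacing $t$ by $t^{-1}$ and subtracting, we get $(t-t^{-1})\,\bar B(t+t^{-1})=0$. Thus $\bar B=0$, and then $\bar A=0$, a contradiction.
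\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

Let $F(x)=\sum_{k=1}^{N}O_k\,x^{k-n}$. We must show that $F(x)=F(1/x)$. Divide \eqref{eq.gf} by $\frac12(1-x)(xt)^m$. Since $2/(1-x)=t+1$ and $2x/(1-x)=t-1$, the result is
\[
  2t^{-m}F(x)=\sum_{k=1}^{N}(H_k+V_k)\,\varphi^{k-n}+t\sum_{k=1}^{N}(H_k-V_k)\,\varphi^{k-n}.
\]
By \eqref{eq.reflect}, each of the two sums is an integer combination of $1$ and of the $\varphi^r+\varphi^{-r}$ with $1\leq r\leq m$. Now $\varphi^r+\varphi^{-r}$ is an integer polynomial of degree $r$ in $\varphi+\varphi^{-1}=\theta-2$. So there are integer polynomials $a$ and $b$ of degree at most $m$ with
\begin{equation}\label{eq.F}
  2t^{-m}F(x)=a(\theta)+t\,b(\theta).
\end{equation}
The substitution $t\mapsto-t$ sends $x$ to $1/x$ and $\theta$ to $-\theta$. It turns \eqref{eq.F} into
\begin{equation}\label{eq.Frev}
  2t^{-m}F(1/x)=(-1)^m\bigl(a(-\theta)-t\,b(-\theta)\bigr).
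\end{equation}
Subtracting \eqref{eq.Frev} from \eqref{eq.F}, we obtain integer polynomials $A$ and $B$ of degree at most $m$ with
\[
  2t^{-m}\bigl(F(x)-F(1/x)\bigr)=A(\theta)+tB(\theta).
\]
The point $t=\infty$ corresponds to $x=1$, where $F(x)-F(1/x)$ vanishes. The left side therefore vanishes to order at least $m+1$ at $t=\infty$. Lemma~\ref{lem.parity} gives $A=B=0$, and so $F(x)=F(1/x)$. \qed

\begin{remark}
Equation \eqref{eq.F} says that $-a/b$ is a Pad\'e approximant to $t$, regarded as a function of $\theta$ near infinity, and Lemma~\ref{lem.parity} is the corresponding uniqueness statement. For $N=3$ and $N=5$ the approximants are $\theta$ and $(\theta^2-3)/\theta$. Pad\'e approximants occur in other enumerations of tilings of the Aztec diamond in the work of Charlier and Claeys \cite{CC25}.
\end{remark}

\section{Nearly off-diagonally symmetric domino tilings}\label{sec.nearly}

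\begin{proof}[Proof of Theorem~\ref{thm.nearly}]
Rotating the two dominoes in the $k$th cell shows that $|D^{+}(N;k)|=2H_k$. Since $|D^{\pm}(N;k)|=V_k+H_k$ by definition, we also have $|D^{-}(N;k)|=V_k-H_k$. Taking unit vectors for $\mathbf g$ in Lemma~\ref{lem.expand} gives
\[
  V_k=\sum_{\ell=1}^{N}(-1)^{\ell-1}P_{\ell,2k}\,O_\ell,\qquad
  H_k=\sum_{\ell=1}^{N}(-1)^{\ell-1}P_{\ell,2k-1}\,O_\ell.
\]
Thus \eqref{eq.nearly} follows once we check that
\[
  P_{\ell,2k}=d_{\ell-k,k-1}+d_{\ell-k-1,k-1},\qquad
  P_{\ell,2k-1}=d_{\ell-k,k-1}-d_{\ell-k-1,k-1}.
\]
The first formula is obtained by sorting the paths by their first step. A path to $v_{2k-1}$ must arrive from $(k-1,k)$. For $k\geq2$ this gives, in the same way, $P_{\ell,2k-1}=d_{\ell-k,k-2}+d_{\ell-k-1,k-2}$, and the second formula follows from the recurrence $d_{p,q}=d_{p-1,q}+d_{p,q-1}+d_{p-1,q-1}$. For $k=1$, both sides of the second formula are $1$ if $\ell=1$ and $0$ otherwise.

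Finally, $\sum_{p,q}d_{p,q}z^{p+q}=1/(1-2z-z^2)$, so $2\sum_k d_{\ell-k,k-1}=f_\ell$. Summing the first equation of \eqref{eq.nearly} over $k$ gives \eqref{eq.total}.
\end{proof}

\begin{remark}\label{rem.pf}
In \cite{Lee23}, Lee gives an explicit $N\times N$ skew-symmetric matrix $M$ such that $O_\ell$ is the Pfaffian of $M$ with row and column $\ell$ deleted. With $\mathbf f=(f_1,\dotsc,f_N)^{\intercal}$, the right side of \eqref{eq.total} is then the expansion of the Pfaffian of
\[
  \begin{bmatrix} M&\mathbf f\\ -\mathbf f^{\intercal}&0\end{bmatrix}
\]
along its last column. This is the form in which \eqref{eq.total} is stated in \cite[Theorem 1.4]{Lee24}.
\end{remark}

\section{Open problems}

Our proof is not bijective, and we know of no explicit bijection between $O(2n-1;k)$ and $O(2n-1;2n-k)$; Lee asks for one in \cite{Lee24}. He also conjectures there that the sequence $(O_k)$ is log-concave. It would be interesting to know whether the description of $F$ in \eqref{eq.F} as a Pad\'e remainder can be used to prove this.

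\end{document}
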